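\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ho}{\widetilde H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\N}{\mathsf N}
\newcommand{\RE}{\mathcal R}

\begin{document}

\title[Undecidability of Flag Inequalities]{Undecidability of Flag Inequalities for Balanced Simplicial Complexes with Serre's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
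We prove that the linear inequalities satisfied by the flag $f$-vectors of balanced simplicial complexes with Serre's condition $(S_2)$ cannot be classified. Specifically, in every sufficiently large fixed dimension, no algorithm decides whether a given inequality holds, and the closed cone generated by these flag $f$-vectors is not semialgebraic. For Cohen--Macaulay complexes the same cone is an orthant, by a theorem of Stanley. We also prove, for every $\ell\ge 2$, that it is undecidable whether a rational polyhedron contains the flag $f$-vector of a balanced $(S_\ell)$ complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $\Delta$ be a simplicial complex with Stanley--Reisner ring $k[\Delta]$. Depth conditions on $k[\Delta]$ restrict the face numbers of $\Delta$, and when $k[\Delta]$ is Cohen--Macaulay the restrictions are completely known. A central problem about Serre's condition $(S_\ell)$ is to find what replaces them. Murai and Terai showed that $(S_\ell)$ makes the entries $h_0,\dots,h_\ell$ of the $h$-vector nonnegative (\cite{MT09}). Goodarzi, Pournaki, Seyed Fakhari and Yassemi found further inequalities and asked whether the resulting conditions are sufficient (\cite{GP12}), and Seyed Fakhari showed that they are not (\cite{SF17}). In this paper we show that the balanced version of the problem has no solution, even if one asks only for the linear inequalities.

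A complex $\Delta$ of dimension $d-1$ is \emph{balanced} if it comes with a coloring of its vertices by $[d]$ in which no face repeats a color. For $S\subseteq[d]$, let $f_S(\Delta)$ be the number of faces whose set of colors is $S$, and put $h_S=\sum_{T\subseteq S}(-1)^{|S-T|}f_T$. The vector $(f_S)_{S\subseteq[d]}$ is the \emph{flag $f$-vector} of $\Delta$. A \emph{flag inequality} is an inequality $\sum_S c_Sf_S\ge0$ with integer coefficients. Constant terms are allowed, since $f_\varnothing=1$. In the Cohen--Macaulay case we have the following:

\begin{theorem}[\cite{St79}]\label{stanley}
If $\Delta$ is balanced and Cohen--Macaulay, then $h_S(\Delta)\ge0$ for all $S\subseteq[d]$.
\end{theorem}

These inequalities imply all the others. Indeed, in the join of $d$ discrete sets, of size $q$ for the colors in $S$ and size $1$ otherwise, $h_S$ dominates the other flag $h$-numbers as $q\to\infty$. Bj\"orner, Frankl and Stanley went on to characterize the flag $f$-vectors themselves (\cite{BFS87}). Finite lists of inequalities also suffice for graded posets (\cite{BH00}), for Gorenstein$^*$ posets (\cite{St94,Ka06}), and for pure balanced complexes (Example \ref{pure}).

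Theorem \ref{stanley} comes from rank selection. Write $\Delta_S$ for the subcomplex induced on the vertices with colors in $S$. Holmes and Lyle extended rank selection to Serre's condition.

\begin{theorem}[{\cite[Theorem 1.3]{HL18}}]\label{rankselection}
If $\Delta$ is balanced and satisfies $(S_\ell)$, then so does $\Delta_S$ for every $S\subseteq[d]$.
\end{theorem}

It follows that $h_S\ge0$ for $|S|\le\ell$. White proved more inequalities for the flag $h$-vectors of $(S_\ell)$ complexes, in a relative and equivariant setting (\cite{Wh22}). One might hope that some longer list is complete. Our main theorem shows that, on the contrary, the flag inequalities for $(S_2)$ encode every recursively enumerable set.

\begin{theorem}\label{mainintro}
Let $\RE$ be a recursively enumerable set of positive integers. There are an integer $d$ and linear forms $\varphi_n=\sum_{S\subseteq[d]}c_S(n)f_S$, where each $c_S$ is an integer polynomial of degree at most $3$, with the following properties for all $n\ge1$.
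\begin{enumerate}
\item If $n\notin\RE$, then $\varphi_n(\Delta)\ge0$ for every balanced $(S_2)$ complex $\Delta$ of dimension $d-1$.
\item If $n\in\RE$, then $\varphi_n(\Delta)<0$ for some such $\Delta$, in which moreover every ridge lies in at most two facets.
\end{enumerate}
\end{theorem}

\begin{cor}\label{corintro}
There is an integer $d_0$ such that the following hold for each fixed $d\ge d_0$.
\begin{enumerate}
\item No algorithm decides whether a flag inequality holds for all balanced $(S_2)$ complexes of dimension $d-1$. The inequalities that do hold are not recursively enumerable.
\item The closed convex cone generated by the flag $f$-vectors of these complexes is not semialgebraic. In particular, it is not polyhedral.
\end{enumerate}
\end{cor}

Thus there is no complete finite list of inequalities, and there is no complete infinite list that a program can generate. For larger $\ell$ we obtain the same obstruction after bounding the sizes of $\ell-2$ color classes.

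\begin{theorem}\label{higherintro}
Fix a field $k$, an integer $\ell\ge2$, and $d\ge d_0+\ell-2$. No algorithm decides whether a flag inequality holds for all balanced $(S_\ell)$ complexes of dimension $d-1$ with at most two vertices in each of the last $\ell-2$ colors. Consequently, no algorithm decides whether a rational polyhedron contains the flag $f$-vector of a balanced $(S_\ell)$ complex of dimension $d-1$.
\end{theorem}

We do not know whether the bound on the color classes can be removed from the first assertion when $\ell\ge3$, and we do not settle the analogous problem for ordinary $h$-vectors.

The closest results we know of are in graph theory. Hatami and Norine proved that linear inequalities among homomorphism densities are undecidable (\cite{HN11}), and Cs\'oka proved an undecidability theorem for the neighborhood statistics of graphs of bounded degree (\cite{Cs12}). Our simulation of a machine by a tiling is the classical one (see \cite{Be66}). The new difficulty is that the numbers $f_S$ do not count local configurations. They count connected components of subgraphs of the dual graph, whose degrees are unbounded. We find a flag inequality which is nearly tight only when the dual graph has a prescribed local structure almost everywhere, and we construct $(S_2)$ complexes for which it is nearly tight.

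The paper is organized as follows. Section \ref{background} translates $(S_2)$ into the language of chamber systems, and Section \ref{constructions} gives two constructions of such systems. Section \ref{tilings} encodes $\RE$ by inequalities for tilings with defects. We prove Theorem \ref{mainintro} and Corollary \ref{corintro} in Section \ref{forcing}, and Theorem \ref{higherintro} in Section \ref{higher}. Section \ref{end} contains examples and open problems.

\section{Background and Notation}\label{background}

All complexes are finite, and homology is taken over $k$. We use any convenient $d$-element set $C$ of colors in place of $[d]$. The following criterion is all we need to know about $(S_\ell)$.

\begin{prop}[\cite{Te07}]\label{serrelink}
Let $\ell\ge2$. A complex $\Delta$ of dimension $d-1$ satisfies $(S_\ell)$ if and only if $\ho_i(\lk_\Delta F)=0$ for all $F\in\Delta$ and all $i<\min\{\ell-1,\,d-1-|F|\}$.
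\end{prop}

The case $i=-1$ says that $\Delta$ is pure. Thus $(S_2)$ means that $\Delta$ is pure and that its links of positive dimension are connected. By a standard induction on dimension, this is equivalent to the condition that $\Delta$ is pure and every link is \emph{strongly connected}, that is, has a connected dual graph.

\begin{defn}[cf.\ \cite{Ti81}]
A \emph{chamber system} with color set $C$ is a nonempty finite set $\Omega$ of \emph{chambers} together with, for each $i\in C$, a partition of $\Omega$ into \emph{$i$-blocks}. For $S\subseteq C$, the \emph{$S$-residue} $R_S(x)$ is the set of chambers that can be reached from $x$ by steps within blocks whose colors lie in $S$. We write $\kappa(S)$ for the number of $S$-residues. A color $i$ is \emph{active} at $x$ if the $i$-block of $x$ is not $\{x\}$. The system is \emph{normal} if $R_C(x)=\Omega$ and
\begin{equation}\label{ip}
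R_S(x)\cap R_T(x)=R_{S\cap T}(x)\qquad\text{for all }x\in\Omega\text{ and }S,T\subseteq C.
\end{equation}
\end{defn}

The facets of a pure balanced complex form a chamber system, in which two facets lie in the same $i$-block when they agree outside the color $i$.

\begin{lem}\label{dictionary}
The chamber system of a balanced $(S_2)$ complex $\Delta$ is normal, and $\kappa(S)=f_{C-S}(\Delta)$. Every normal chamber system arises in this way.
\end{lem}

\begin{proof}
Since links are strongly connected, $R_S(x)$ consists of all facets that agree with $x$ in the colors outside $S$. This gives the first assertion.

Conversely, let $\Omega$ be normal. Take the $(C-\{i\})$-residues as vertices of color $i$, and associate to $x\in\Omega$ the facet $\{R_{C-\{i\}}(x): i\in C\}$. By normality, the facets of $x$ and $y$ agree outside $S$ if and only if $y\in R_S(x)$. Taking $|S|\le1$ shows that $\Omega$ is the chamber system of the resulting complex. Taking $S$ arbitrary shows that every link is strongly connected.
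\end{proof}

We may therefore regard a flag inequality for $(S_2)$ complexes as a linear inequality in the numbers $\kappa(S)$ for normal chamber systems. Note that $\kappa(\varnothing)=|\Omega|$. We put $r(i)=|\Omega|-\kappa(\{i\})$, so that
\begin{equation}\label{cost}
2r(i)=\sum_{x\in\Omega}w_i(x),\qquad\text{where } w_i(x)=2-\frac{2}{|R_{\{i\}}(x)|}.
\end{equation}
The number $w_i(x)$ is $0$ if $i$ is inactive at $x$, is $1$ if the $i$-block of $x$ has two elements, and lies in $[\frac43,2)$ otherwise.

\section{Two Constructions of Balanced $(S_2)$ Complexes}\label{constructions}

The first construction is a wreath product, similar to the reflection construction of Davis (\cite{Da83}). Let $X$ be a normal chamber system with color set $C$, and let $C'$ be a set of new colors. A \emph{lamp} is a pair $(\rho,\Xi)$, where $\rho$ is a nonempty subset of $X$, called its \emph{region}, and $\Xi$ is a normal chamber system whose color set is contained in $C'$. Consider finitely many lamps $(\rho_a,\Xi_a)$, with color sets $C_a$, such that:
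\begin{enumerate}[label=(L\arabic*)]
\item if $a\ne b$ and $\rho_a\cap\rho_b\ne\varnothing$, then $C_a\cap C_b=\varnothing$;
\item if $\rho_a$ meets both $R_S(x)$ and $R_T(x)$, then it meets $R_{S\cap T}(x)$.
\end{enumerate}
Condition (L2) is automatic when $\rho_a=X$ or $|\rho_a|=1$. We make $X\times\prod_a\Xi_a$ a chamber system with color set $C\cup C'$ as follows. At the chamber $(x,\xi)$, a color $i\in C$ moves $x$ within its $i$-block. A color $j\in C'$ moves $\xi_a$ within its $j$-block, where $a$ is the unique index with $x\in\rho_a$ and $j\in C_a$. If there is no such index, $j$ is inactive.

\begin{lem}\label{lamps}
This chamber system is normal. For $S\subseteq C$ and $J\subseteq C'$,
\[
R_{S\cup J}(x,\xi)=R_S(x)\times\prod_aU_a,\qquad
U_a=\begin{cases}R_{J\cap C_a}(\xi_a)&\text{if $\rho_a$ meets $R_S(x)$,}\\ \{\xi_a\}&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
The displayed set is closed under steps with colors in $S\cup J$. Each of its elements can be reached by visiting the relevant regions one at a time and adjusting their lamps. This proves the formula, and shows that there is only one $(C\cup C')$-residue. Condition \eqref{ip} can now be checked in each factor, using (L2) and the normality of $X$ and the $\Xi_a$.
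\end{proof}

A graph without loops, edge-colored so that edges of the same color are disjoint, defines a chamber system on its vertices. We view its residues as subgraphs. Parallel edges are allowed, and form a cycle. A \emph{polygon} is a cycle of even length at least $4$ whose edges alternate between two colors. Polygons are normal, as is a single edge.

The second construction gives systems in which every chamber has three inactive colors, although almost all residues with three colors are large. It uses a finite cover to achieve \eqref{ip}; see \cite{Ot12} for a general study of such covers.

\begin{lem}\label{helper}
Let $H=P_1\sqcup P_2\sqcup P_3$ with $|P_j|=3$, and let $q\ge2$. There is a normal chamber system with color set $H$ such that:
\begin{enumerate}
\item all blocks have at most two elements, and the set of colors inactive at any chamber is one of $P_1,P_2,P_3$;
\item if $S\subseteq H$ has at least three elements and is none of $P_1,P_2,P_3$, then every $S$-residue has at least $q$ chambers.
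\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be any connected edge-colored graph as above. Orient its edges and fix a vertex $b_0$. Let $\widehat B$ be the covering graph whose vertices are the pairs $(b,g)$, where $g$ is a $1$-chain over $\Z/q$ with $\partial g=b-b_0$. An edge $e$ from $b$ to $b'$ lifts to edges of the same color joining $(b,g)$ to $(b',g+e)$. In a connected graph, every chain with boundary $b'-b$ is traced modulo $q$ by a walk from $b$ to $b'$. Hence
\begin{equation}\label{coverresidue}
R_S(b,g)=\{(b',g+c): c\text{ is supported on }R_S(b),\ \partial c=b'-b\}.
\end{equation}
In particular, $\widehat B$ is connected.

Fix $S$, $T$ and $(b,g)$. The components of $I=R_S(b)\cap R_T(b)$ are $(S\cap T)$-residues, and one of them is $I_0=R_{S\cap T}(b)$. If $(b',g+c)$ lies in $\widehat I=R_S(b,g)\cap R_T(b,g)$, then $c$ is supported on $I$ and $\partial c=b'-b$. So $b'\in I_0$, and the part of $c$ outside $I_0$ is a cycle. This has two consequences.
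\begin{enumerate}[label=(\alph*)]
\item If all components of $I$ other than $I_0$ are trees, then $\widehat I=R_{S\cap T}(b,g)$.
\item If $I_0$ is a tree, then all components of $\widehat I$ are trees, because they cover $I_0$.
\end{enumerate}

Now let $B$ have vertices $b_1,b_2,b_3$ and, for each $h\in P_j$, an edge of color $h$ joining the two vertices other than $b_j$. Any two cycles of $B$ meet, so the hypothesis of (a) or of (b) always holds. In either case, the components of $\widehat I$ that do not contain $(b,g)$ are trees. Thus the hypothesis of (a) always holds in the graph $\widehat B$. Applying the construction a second time therefore gives a connected cover of $\widehat B$ satisfying \eqref{ip}. This is the required system.

Property (1) is inherited from $B$. For $S$ as in (2), the edges of $B$ with colors in $S$ form a connected spanning subgraph containing a cycle. By \eqref{coverresidue}, the $S$-residues of $\widehat B$ have at least $q$ vertices, and so do the residues that cover them.
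\end{proof}

\section{Tilings with Defects}\label{tilings}

Fix a recursively enumerable set $\RE$ of positive integers. Choose a deterministic Turing machine with tape cells $1,2,\dots$ which, started at cell $1$ on the input $1^n$, never leaves the tape and halts if and only if $n\in\RE$. We adjoin a cell $0$ that is always blank, and we let a halting configuration repeat forever. The \emph{content} of a cell is its symbol, together with the state of the machine if the cell carries the head. The content of a cell at time $j+1$ is a fixed function $\operatorname{next}$ of the contents of that cell and its two neighbors at time $j$.

A \emph{letter} consists of a content and four yes-or-no attributes, called \emph{wall}, \emph{floor}, \emph{input} and \emph{marked}. We require walls to be blank and not to be inputs, and we require inputs to be marked floors. A \emph{start} is a letter that is both a wall and a floor. Blank cells are understood not to carry the head.

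\begin{defn}
A \emph{pattern} is a finite set of points, each carrying a letter, together with two permutations $\E$ (east) and $\N$ (north). The \emph{window} at a point $z$ is the sequence of letters at $z,\E z,\E^2z,\N z,\N\E z$. It is \emph{legal} if the following rules hold.
\begin{enumerate}[label=(R\arabic*)]
\item The point $z$ is a wall if and only if $\N z$ is, and $z$ is a floor if and only if $\E z$ is.
\item If $\E z$ is an input, then $z$ is an input or a start.
\item If $\E z$ is a floor but not an input, it is blank. If $\E z$ is an input, its symbol is $1$; it carries the head in the initial state if $z$ is a start, and does not carry the head otherwise.
\item If $\N\E z$ is neither a wall nor a floor, its content is obtained by applying $\operatorname{next}$ to the contents of $z,\E z,\E^2z$.
\item If $z$ carries the head, then $\E z$ is not a wall. If, in addition, the state is not halting, then $\N z$ is not a floor.
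\item If $z$ and $\E z$ are marked, then $\N\E z$ is marked and is not a floor.
\end{enumerate}
A point $z$ is a \emph{defect} if its window is illegal or $\E\N z\ne\N\E z$. We write $\delta$ for the number of defects.
\end{defn}

A \emph{run} is a sequence $\E z,\E^2z,\dots,\E^mz$ of inputs, with $m\ge1$, such that $z$ and $\E^{m+1}z$ are not inputs. We say that $z$ \emph{precedes} the run.

\begin{lem}\label{nonhalting}
If $n\notin\RE$, then at most $4\delta$ starts precede a run of length $n$.
\end{lem}

\begin{proof}
Let $s$ be such a start, and let $w$ be the least positive integer for which $\E^ws$ is a wall. Then $w>n$. For $j\ge0$, call the points $z_{i,j}=\E^i\N^js$ with $0\le i\le w$ the $j$th \emph{row}. If the rows before row $j$ have no defects, then induction shows that $\N z_{i,j'}=z_{i,j'+1}$ for $j'<j$. By (R1), the walls in row $j$ are then exactly $z_{0,j}$ and $z_{w,j}$.

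Suppose that rows $0,\dots,j$ have no defects. We claim that row $j$ displays cells $0,\dots,w$ of the computation on $1^n$ at time $j$, that the head lies to the left of cell $w-1$, and that the row has no floor if $j\ge1$. For $j=0$ this follows from (R1)--(R3) and (R5). Assume the claim for $j-1$. The state at that time is not halting, so the point above the head is not a floor by (R5). Hence row $j$ has no floor by (R1). Rule (R4) now gives its contents, and (R5) keeps the head to the left of cell $w-1$.

Since $\N^js=s$ is a floor for some $j\ge1$, some row has a defect. Choose a defect $y=z_{i,j}$ with $j$ minimal. Either $i=0$, or $i$ is the least positive integer such that $\E^{-i}y$ is a wall. Either $j=0$, or $j$ is the least positive integer such that $\N^{-j}\E^{-i}y$ is a floor. So a given defect $y$ arises from at most four starts $s$.
\end{proof}

Give each letter the weight
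\[
\wt_n=2\,[\text{marked}]-(2n+1)\,[\text{input}]+(n^2-1)\,[\text{start}],
\]
where a bracket is $1$ if the letter has the stated attribute and $0$ otherwise. Note that $|\wt_n|\le3n^2$. Let $\lambda_n$ be the total weight of a pattern. The weights are chosen so that an intact computation on $1^m$, with a triangle of marks above its input, has weight $(m-n)^2-1$.

\begin{prop}\label{tilingprop}
Let $n\ge1$.
\begin{enumerate}
\item If $n\notin\RE$, then every pattern satisfies $\lambda_n\ge-21n^3\delta$.
\item If $n\in\RE$, there is a pattern with $\delta=0$ and $\lambda_n=-1$ on a torus $\Z/a\times\Z/b$, where $a,b\ge4$ are even and $\E,\N$ are the unit translations.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For an input $y$, let $\mu(y)$ be the largest $\mu\le n+1$ such that $y,\E^{-1}y,\dots,\E^{-(\mu-1)}y$ are all inputs. Call $y$ \emph{clear} if none of the points $y_{i,j}=\N^j\E^{-i}y$ with $0\le i,j\le n$ is a defect. At most $(n+1)^2\delta$ inputs are not clear.

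If $y$ is clear, then $\E y_{i,j}=y_{i-1,j}$ for $1\le i\le n$ and $0\le j\le n$. By (R6) and induction on $j$, the point $y_{i,j}$ is marked whenever $i+j<\mu(y)$, and it is not a floor if also $j\ge1$. Thus $y,\N y,\dots,\N^{\mu(y)-1}y$ are marked, and only the first is a floor. These points are therefore distinct, and different clear inputs give disjoint sets of points. So the pattern has at least $\sum_y\mu(y)-(n+1)^3\delta$ marked points, the sum being over all inputs. If $\nu$ is the number of starts, we get
\[
\lambda_n\ge\sum_y\bigl(2\mu(y)-2n-1\bigr)+(n^2-1)\nu-2(n+1)^3\delta.
\]

An $\E$-orbit consisting entirely of inputs contributes positively to the sum. All other inputs lie in runs. A run of length $m\le n+1$ contributes $(m-n)^2-n^2$, and a longer run contributes more than $1-n^2$. Hence a run of length $n$ contributes $-n^2$, and any other run contributes at least $1-n^2$. Each run is preceded by a start or a defect, by (R2), and different runs are preceded by different points. Lemma \ref{nonhalting} now gives
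\[
\lambda_n\ge-4\delta-n^2\delta-2(n+1)^3\delta\ge-21n^3\delta.
\]

(2) Choose even $a,b\ge4$ larger than $n+t+3$, where $t$ is the halting time on $1^n$. For $0\le i<a$ and $0\le j<b$, give $(i,j)$ the content of cell $i$ at time $j$. Make $(i,j)$ a wall if $i=0$, a floor if $j=0$, an input if $j=0$ and $1\le i\le n$, and marked if $j<i\le n$. All the rules hold, and $\lambda_n=n(n+1)-(2n+1)n+n^2-1=-1$.
\end{proof}

\section{Flag Inequalities for Serre's Condition $(S_2)$}\label{forcing}

We keep the machine of Section \ref{tilings}. Our goal is a linear form $\Psi$ in the numbers $\kappa(S)$ that bounds how far a normal chamber system is from a pattern without defects.

We begin with the colors. A \emph{tile} $t$ consists of a legal window $(t_{00},t_{10},t_{20},t_{01},t_{11})$ and two bits $\epsilon(t),\eta(t)$. Its \emph{parity} is $c(t)=\epsilon(t)+\eta(t)\bmod2$. Write
\begin{align*}
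t\to t'&\quad\text{if }(t_{10},t_{20},t_{11})=(t'_{00},t'_{10},t'_{01}),\ \epsilon(t')\ne\epsilon(t),\text{ and }\eta(t')=\eta(t);\\
t\uparrow t'&\quad\text{if }t_{01}=t'_{00},\ \epsilon(t')=\epsilon(t),\text{ and }\eta(t')\ne\eta(t).
\end{align*}
Introduce four symbols $u_0,u_1,v_0,v_1$, called \emph{moves}. A \emph{$u_\epsilon$-domino} is a set $\{t,t'\}$ with $t\to t'$ and $\epsilon(t)=\epsilon$. A \emph{$v_\eta$-domino} is a set $\{t,t'\}$ with $t\uparrow t'$ and $\eta(t)=\eta$. The \emph{directions} are the following eleven sets of colors, which we regard as pairwise disjoint:
\begin{itemize}
\item for each move $g$, the singleton $\{g\}$ and the set $M_g$ of $g$-dominoes;
\item the set $\mathcal T$ of tiles;
\item two sets $A=\{a_0,a_1\}$ and $A'=\{a_0',a_1'\}$.
\end{itemize}
Let $D$ be the union of the directions, and let $H$ be a $3\times3$ array of further colors. Our color set is $D\cup H$, and $d=|D|+9$.

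Let $\Omega$ be a normal chamber system with these colors. A chamber $x$ is \emph{regular} if each direction contains exactly one color that is active at $x$, and the block of $x$ in that color has two elements. These colors are the \emph{labels} of $x$. Let $\mathcal S$ consist of the $4$-subsets of $H$ and the sets $S\cup M$, where $S$ is a $3$-subset of $H$ and $M$ is a direction. Define
\[
G=\sum_{i\in D}2r(i)+12\sum_{h\in H}2r(h)-83\,|\Omega|+84\sum_{S\in\mathcal S}\kappa(S).
\]

\begin{lem}\label{regular}
At most $3G$ chambers are irregular.
\end{lem}

\begin{proof}
Let $m(x)$ be the number of $S\in\mathcal S$ containing no color that is active at $x$. For each such $S$, the set $\{x\}$ is an $S$-residue. By \eqref{cost}, we therefore have $G\ge\sum_xe(x)$, where
\[
e(x)=\sum_{i\in D}w_i(x)+12\sum_{h\in H}w_h(x)-83+84\,m(x).
\]
If $m(x)\ge1$, or if at least seven colors of $H$ are active at $x$, then $e(x)\ge1$. Otherwise exactly six colors of $H$ are active at $x$, and every direction has an active color. In that case $e(x)\ge11+72-83=0$. If $x$ is also irregular, then some direction has a second active color or a block of size at least three, and so $e(x)\ge\frac13$.
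\end{proof}

Next we impose fourteen \emph{tests}. Each consists of two directions and a set of \emph{allowed} pairs of colors, one color from each direction:
\begin{enumerate}[label=(T\arabic*)]
\item $\{u_\epsilon\}$ and $\{v_\eta\}$, for each $\epsilon$ and $\eta$, the only pair being allowed;
\item $\{g\}$ and $M_g$, for each move $g$, all pairs being allowed;
\item $\mathcal T$ and $M_g$, for each move $g$, a tile being allowed with the dominoes containing it;
\item $\mathcal T$ and $A$, and also $\mathcal T$ and $A'$, a tile $t$ being allowed with $a_{c(t)}$ and $a'_{c(t)}$ respectively.
\end{enumerate}
A chamber \emph{passes} a test if, for some allowed pair $(i,j)$, its $\{i,j\}$-residue consists of four regular chambers at which both $i$ and $j$ are active. Such a residue is a $4$-cycle alternating between $i$ and $j$. For a test $\theta$, put
\[
z_\theta=\sum_{(i,j)\text{ allowed}}\bigl(|\Omega|-\kappa(\{i\})-\kappa(\{j\})+\kappa(\{i,j\})\bigr).
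\]

\begin{lem}\label{tests}
At most $3|\Omega|-12z_\theta+36d^2G$ chambers fail the test $\theta$.
\end{lem}

\begin{proof}
For an allowed pair $(i,j)$, form the bipartite graph whose vertices are the $i$-blocks and the $j$-blocks, with one edge for each chamber. This graph is simple by \eqref{ip}, and its cycle rank is the term of $z_\theta$ indexed by $(i,j)$. Deleting the irregular chambers lowers the cycle rank by at most $3G$. A cycle of regular chambers passes only through blocks of size two. So it is an entire component, and its chambers have the labels $i$ and $j$. The cycles of this kind, taken over all allowed pairs, therefore have no chamber in common. Those of length $4$ consist of the chambers that pass $\theta$, and the others have length at least $6$. If $F$ chambers fail, then
\[
z_\theta\le\frac{|\Omega|-F}4+\frac F6+3d^2G,
\]
which is the desired bound.
\end{proof}

Let each move $g$ act on $\Omega$ by exchanging the two chambers in every $g$-block of size two and fixing all other chambers. The tests only force certain labels to agree across a move, and we also need the parities to differ. Call $x$ \emph{mirrored} if, for some move $g$ and some $c\in\{0,1\}$, both $x$ and $gx$ are regular and have the labels $a_c$ and $a_c'$. In that case $\{x,gx\}$ is a $\{g,a_{1-c},a'_{1-c}\}$-residue. Let $\mathcal S'$ consist of the eight sets $\{g,a_c,a'_c\}$, and define
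\[
\Psi=\sum_\theta\bigl(3|\Omega|-12z_\theta\bigr)+504\,d^2G+2\sum_{S\in\mathcal S'}\kappa(S).
\]
Call a chamber \emph{perfect} if it passes all fourteen tests and is not mirrored. Perfect chambers are regular. By Lemma \ref{tests},
\begin{equation}\label{imperfect}
\text{at most $\Psi$ chambers are not perfect.}
\end{equation}
Finally, set
\[
L_n=\sum_{t\in\mathcal T}2r(t)\wt_n(t_{00}),\qquad\varphi_n=L_n+450\,d\,n^3\,\Psi.
\]

\begin{prop}\label{sound}
If $n\notin\RE$, then $\varphi_n\ge0$ for every normal chamber system.
\end{prop}

\begin{proof}
We build a pattern on $\Omega$. For regular $x$, let $\tau(x)$ be its label in $\mathcal T$, and give $x$ the letter $\tau(x)_{00}$. Give the other chambers arbitrary letters. Write $\epsilon(x)$ and $\eta(x)$ for the bits of $\tau(x)$.

Suppose that $x$ and $gx$ are both perfect. By (T2) they have the same label in $M_g$, and by (T3) this domino contains both $\tau(x)$ and $\tau(gx)$. These two tiles have different parities, by (T4) and because $x$ is not mirrored. Hence $\{\tau(x),\tau(gx)\}$ is a $g$-domino.

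Define $\E x=u_{\epsilon(x)}x$ whenever $x$ and $u_{\epsilon(x)}x$ are both perfect. By the previous paragraph, $\tau(x)\to\tau(\E x)$. In particular $x=u_{1-\epsilon(\E x)}\E x$, so this partial map is injective. Extend it arbitrarily to a permutation $\E$ of $\Omega$. Define $\N$ in the same way from $v_{\eta(x)}$, so that $\tau(x)\uparrow\tau(\N x)$ whenever $x$ and $v_{\eta(x)}x$ are perfect.

Suppose that every chamber obtained from $x$ by at most two moves is perfect. Then
\[
\tau(x)\to\tau(\E x)\to\tau(\E^2x),\qquad\tau(x)\uparrow\tau(\N x),\qquad\tau(\E x)\uparrow\tau(\N\E x).
\]
So the window at $x$ is the window of the tile $\tau(x)$, which is legal. Moreover $\epsilon(\N x)=\epsilon(x)$ and $\eta(\E x)=\eta(x)$, so (T1) gives
\[
\E\N x=u_{\epsilon(x)}v_{\eta(x)}x=v_{\eta(x)}u_{\epsilon(x)}x=\N\E x.
\]
Thus $x$ is not a defect. Since the moves are permutations, \eqref{imperfect} yields $\delta\le(1+4+16)\Psi$. By Proposition \ref{tilingprop}, $\lambda_n\ge-441n^3\Psi$.

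Expand $L_n$ as a sum over chambers using \eqref{cost}. A regular chamber contributes the same amount to $L_n$ as to $\lambda_n$. For any other chamber the two contributions differ by at most $(2d+1)\cdot3n^2\le9dn^2$. Hence $L_n\ge-(441n^3+9dn^2)\Psi\ge-450dn^3\Psi$.
\end{proof}

\begin{prop}\label{complete}
If $n\in\RE$, then $\varphi_n<0$ for some normal chamber system in which all blocks have at most two elements.
\end{prop}

\begin{proof}
Let $X=\Z/a\times\Z/b$ carry the pattern of Proposition \ref{tilingprop} (2). For $x=(i,j)$, let $\tau(x)$ be the tile consisting of the window at $x$ and the bits $i\bmod2$ and $j\bmod2$. Let the $u_\epsilon$-blocks be the sets $\{(i,j),(i+1,j)\}$ with $i\equiv\epsilon\pmod 2$, and define the $v_\eta$-blocks similarly. Then $X$ is a product of two polygons, so it is normal. The tiles on each $g$-block form a $g$-domino.

Fix $q\ge2$, and apply Lemma \ref{lamps} to $X$ with the following lamps:
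\begin{itemize}
\item for each $x\in X$, a single edge of color $\tau(x)$, with region $\{x\}$;
\item for each $x\in X$, a polygon of length $2q$ with colors $a_c$ and $a'_c$, where $c=c(\tau(x))$, with region $\{x\}$;
\item for each move $g$ and each $g$-block $\rho$, a single edge colored by the $g$-domino on $\rho$, with region $\rho$.
\end{itemize}
Condition (L1) is clear. Since residues and regions are products, it suffices to check (L2) for a block $\rho$ in a polygon. The only nontrivial case is that $\rho$ meets both blocks through a chamber $x$. Then $x\in\rho$, because the two neighbors of $x$ in an even cycle are not adjacent.

We obtain a normal system $\Omega_1$ with color set $D$. Every step changes one coordinate along an edge of a bipartite graph, so the chambers of $\Omega_1$ can be divided into even and odd ones in such a way that every step changes the class. Apply Lemma \ref{lamps} again, now to $\Omega_1$, with one lamp of region $\{y\}$ for each $y\in\Omega_1$. This lamp is the system of Lemma \ref{helper}, where $P_1,P_2,P_3$ are the rows of $H$ if $y$ is even and the columns of $H$ if $y$ is odd. Call the resulting normal system $\Omega$.

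All blocks of $\Omega$ have at most two elements. Every chamber is regular, has exactly six active colors in $H$, and passes every test. Hence $z_\theta=|\Omega|/4$ for all $\theta$, and $G=84\sum_{S\in\mathcal S}\kappa(S)$.

We claim that for $S\in\mathcal S\cup\mathcal S'$, every $S$-residue has at least $q$ chambers. For a $4$-subset of $H$, this is Lemma \ref{helper} (2). Let $S=S_0\cup M$, with $S_0$ a $3$-subset of $H$ and $M$ a direction. An $M$-residue of $\Omega_1$ contains both an even and an odd chamber, and $S_0$ is not both a row and a column. So one of the two lamps at these chambers contributes a factor of size at least $q$ in Lemma \ref{lamps}. Finally, let $S=\{g,a_c,a'_c\}$. Every $g$-block of $X$ contains a point of parity $c$, whose polygon contributes a factor of size $2q$. This proves the claim.

It follows that $\Psi\le K|\Omega|/q$, where $K$ depends only on the set of colors. Each point of $X$ lies under exactly $|\Omega|/ab$ chambers, so $L_n=\lambda_n|\Omega|/ab=-|\Omega|/ab$. Therefore
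\[
\frac{\varphi_n}{|\Omega|}\le-\frac1{ab}+\frac{450\,d\,n^3K}q,
\]
which is negative for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro}]
The form $\varphi_n$ is a linear combination of the $\kappa(S)$ whose coefficients are integer polynomials in $n$ of degree at most $3$. Substitute $\kappa(S)=f_{[d]-S}$, and apply Lemma \ref{dictionary} and Propositions \ref{sound} and \ref{complete}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corintro}]
Apply Theorem \ref{mainintro} to a recursively enumerable set $\RE$ that is not recursive, and let $d_0$ be the resulting number of colors. Let $d\ge d_0$, and regard $\varphi_n$ as a form in the $f_S$ with $S\subseteq[d_0]$. If $n\notin\RE$, then $\varphi_n\ge0$ on all balanced $(S_2)$ complexes of dimension $d-1$, by Theorem \ref{rankselection}. If $n\in\RE$, an iterated cone over the complex in Theorem \ref{mainintro} (2) violates this inequality. So $\varphi_n\ge0$ is valid exactly when $n\notin\RE$. The complement of $\RE$ is not recursively enumerable, which proves (1).

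If the closed cone were semialgebraic, then by the Tarski--Seidenberg theorem so would be the set of real $n$ for which $\varphi_n$ is nonnegative on it. This set would be a finite union of points and intervals, so $\RE$ would be finite or cofinite. This contradiction proves (2).
\end{proof}

\section{Flag Inequalities for Serre's Condition $(S_\ell)$}\label{higher}

In this section $\ell\ge3$, and the color set is $C\sqcup K$ with $|K|=\ell-2$ and $|C\sqcup K|=d$. For $S\subseteq C$, put
\[
f_S^K(\Delta)=\sum_{J\subseteq K}(-1)^{|K-J|}f_{S\cup J}(\Delta).
\]
We show that, when the colors in $K$ have at most two vertices each, the nonzero vectors $(f^K_S)$ of $(S_\ell)$ complexes are exactly the flag $f$-vectors of $(S_2)$ complexes.

\begin{lem}\label{down}
Let $\Delta$ be a balanced $(S_\ell)$ complex with at most two vertices of each color in $K$. Then either $f_S^K(\Delta)=0$ for all $S\subseteq C$, or there is a balanced $(S_2)$ complex $Y$ with color set $C$ such that $f_S^K(\Delta)=f_S(Y)$ for all $S\subseteq C$.
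\end{lem}

\begin{proof}
Choose $i\in K$. If there is only one vertex of color $i$, then $\Delta$ is a cone and all $f_S^K$ vanish. Otherwise let $v$ and $w$ be the vertices of color $i$, and put $Y'=\lk_\Delta v\cap\lk_\Delta w$. Since $\Delta$ is pure, every face that misses the color $i$ lies in at least one of the two links. Hence $f_S(Y')=f_{S\cup\{i\}}(\Delta)-f_S(\Delta)$ whenever $i\notin S$.

For $F\in Y'$, the complex $\lk_\Delta F$ is a union of two cones, with apices $v$ and $w$, whose intersection is $\lk_{Y'}F$. So $\ho_j(\lk_{Y'}F)\cong\ho_{j+1}(\lk_\Delta F)$, and this vanishes for $j<\min\{\ell-2,\,d-2-|F|\}$. The case $j=-1$ shows that $Y'$ is pure of dimension $d-2$, and Proposition \ref{serrelink} shows that it satisfies $(S_{\ell-1})$. Repeat the argument with the other colors of $K$.
\end{proof}

\begin{lem}\label{up}
For every balanced $(S_2)$ complex $Y$ with color set $C$, there is a balanced $(S_\ell)$ complex $\Delta$ with two vertices of each color in $K$ such that $f_S^K(\Delta)=f_S(Y)$ for all $S\subseteq C$.
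\end{lem}

\begin{proof}
Let $\Gamma$ be the boundary of the cross-polytope with color set $K$. For each $i\in C$ and each vertex $u$ of $\Gamma$, introduce a new vertex $(i,u)$ of color $i$, with \emph{tag} $u$. For a set $W$ of new vertices, let $t(W)$ be its set of tags. The faces of $\Delta$ are the sets $F\cup\sigma\cup W$ with no repeated color such that $\sigma\in Y$ and $F\cup t(W)\in\Gamma$. This complex is pure of dimension $d-1$.

For a face $\sigma\cup W$, the faces $F\in\Gamma$ that can be added to it form all of $\Gamma$ if $W=\varnothing$, and form a cone otherwise. The sum of $(-1)^{|K|-|F|}$ over these faces is $1$ in the first case and $0$ in the second. Thus $f_S^K(\Delta)=f_S(Y)$.

For $F\in\Gamma$, let $X_F$ consist of the faces $\sigma\cup W$ with $t(W)\subseteq F$. Then $X_\varnothing=Y$. If $F\ne\varnothing$, then $X_F$ is shellable of dimension $|C|-1$, by an argument from \cite{BFS87}. Indeed, fix $u\in F$. The facets of $X_F$ are obtained from the faces $\pi$ that avoid the tag $u$ by filling each missing color $i$ with $(i,u)$. Ordering them by $|\pi|$ gives a shelling, in which $\pi$ is the unique minimal new face.

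Now let $L$ be the link in $\Delta$ of a face $F\cup\sigma\cup W$. If some $u\in t(W)$ is not in $F$, then $L$ is a cone with apex $u$. Suppose instead that $t(W)\subseteq F$. A new vertex of $L$ whose tag $u$ is not in $F$ has a link in $L$ that is a cone with apex $u$. We may delete these vertices one at a time without changing the homotopy type, and so
\[
L\simeq\lk_\Gamma F*\lk_{X_F}(\sigma\cup W).
\]
The first factor is a sphere of dimension $|K|-|F|-1$. If $F\ne\varnothing$, it follows that $L$ has reduced homology only in its top dimension. If $F=\varnothing$, then $\ho_j(L)\cong\ho_{j-\ell+2}(\lk_Y\sigma)$, which vanishes for $j<\min\{\ell-1,\,d-1-|\sigma|\}$. By Proposition \ref{serrelink}, $\Delta$ satisfies $(S_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higherintro}]
For $\ell=2$, the first assertion is Corollary \ref{corintro}. For $\ell\ge3$, Lemmas \ref{down} and \ref{up} show that $\sum_Sc_Sf_S^K\ge0$ holds for the complexes in the theorem if and only if $\sum_Sc_Sf_S\ge0$ holds for all balanced $(S_2)$ complexes with color set $C$. Since $|C|\ge d_0$, Corollary \ref{corintro} applies again.

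For the second assertion, a flag inequality $\varphi\ge0$ fails for these complexes exactly when the polyhedron defined by $\varphi\le-1$ and by $f_{\{i\}}\le2$ for the last $\ell-2$ colors $i$ contains the flag $f$-vector of a balanced $(S_\ell)$ complex.
\end{proof}

\section{Open Problems and Examples}\label{end}

Our first example shows that Corollary \ref{corintro} fails if $(S_2)$ is weakened to purity. By Theorem \ref{stanley}, it also fails if $(S_2)$ is strengthened to the Cohen--Macaulay property.

\begin{example}\label{pure}
A pure balanced complex satisfies $0\le f_S\le f_T$ for $S\subseteq T$, and these inequalities imply all the others. To see this, note that they define the cone generated by the indicator functions of the nonempty upward closed families $\mathcal U$ of subsets of $[d]$. Let $\mathcal M$ be the set of maximal subsets not in $\mathcal U$. For each $x\in[q]^{\mathcal M}$, take a facet whose vertex of color $i$ is $(i,(x_M)_{M\not\ni i})$. The resulting complex has $f_S=q^{|\{M\in\mathcal M\,:\,S\not\subseteq M\}|}$. So $f_S/q^{|\mathcal M|}$ tends to the indicator function of $\mathcal U$ as $q\to\infty$.
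\end{example}

The idea behind Lemma \ref{regular} also applies to complexes that are not balanced. Here $f_i$ denotes the number of faces of dimension $i$.

\begin{prop}\label{ordinary}
If $\Delta$ is an $(S_2)$ complex of dimension $d-1$ and $1\le t\le d$, then
\[
2\,(d\,f_{d-1}-f_{d-2})\ \ge\ t\,f_{d-1}-\sum_{j=0}^{t-1}(t-j)f_{j-1}.
\]
\end{prop}

\begin{proof}
For a facet $\sigma$, let $T(\sigma)$ be the set of $v\in\sigma$ such that $\sigma-\{v\}$ lies in another facet. The link of $T(\sigma)$ is strongly connected, so $\sigma$ is the only facet containing $T(\sigma)$. Hence at most $f_{j-1}$ facets have $|T(\sigma)|=j$, and the right side is at most $\sum_\sigma|T(\sigma)|$. A ridge lying in $m\ge2$ facets contributes $m$ to this sum and $2(m-1)$ to the left side. A ridge lying in one facet contributes to neither.
\end{proof}

\begin{example}
Put $\alpha_j=f_{j-1}/\binom dj$. Summing the inequalities $h_0,h_1,h_2\ge0$ of \cite{MT09} over the links of all faces of a given size shows exactly that the sequence $\alpha_j$ is nonnegative, increasing and convex. Proposition \ref{ordinary} does not follow from these conditions. For $d=7$, the sequence $\alpha_j=1+m\max\{j-4,0\}$ satisfies them. However, for $t=5$ the two sides of the proposition are $14m+O(1)$ and $15m+O(1)$.
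\end{example}

Our proof of Theorem \ref{mainintro} uses the colors to distinguish the different tests, and it does not apply to ordinary face numbers.

\begin{quest}
Is it decidable whether a linear inequality holds for the $h$-vectors of all $(S_2)$ complexes of a given dimension? Is the closed cone generated by these $h$-vectors always polyhedral?
\end{quest}

The complexes of Proposition \ref{complete} have ridges that lie in only one facet, and we have made no attempt to control the higher homology of their links or to keep $d_0$ small. This leaves the following question.

\begin{quest}
Does Corollary \ref{corintro} hold for $(S_\ell)$ complexes with $\ell\ge3$ and no bound on the color classes? Does it hold for balanced normal pseudomanifolds without boundary, or for balanced spheres? What is the least $d$ for which the cone in Corollary \ref{corintro} is not polyhedral?
\end{quest}

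\begin{thebibliography}{GPSY12}

\bibitem[Ber66]{Be66}
R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem[BFS87]{BFS87}
A.~Bj\"orner, P.~Frankl, and R.~Stanley, \emph{The number of faces of balanced Cohen--Macaulay complexes and a generalized Macaulay theorem}, Combinatorica \textbf{7} (1987), 23--34.

\bibitem[BH00]{BH00}
L.~J. Billera and G.~Hetyei, \emph{Linear inequalities for flags in graded partially ordered sets}, J. Combin. Theory Ser. A \textbf{89} (2000), 77--104.

\bibitem[Cs\'o12]{Cs12}
E.~Cs\'oka, \emph{An undecidability result on limits of sparse graphs}, Electron. J. Combin. \textbf{19} (2012), no.~2, P21.

\bibitem[Dav83]{Da83}
M.~W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. \textbf{117} (1983), 293--324.

\bibitem[GPSY12]{GP12}
A.~Goodarzi, M.~R. Pournaki, S.~A. Seyed Fakhari, and S.~Yassemi, \emph{On the $h$-vector of a simplicial complex with Serre's condition}, J. Pure Appl. Algebra \textbf{216} (2012), 91--94.

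\bibitem[HL18]{HL18}
B.~Holmes and J.~Lyle, \emph{Rank selection and depth conditions for balanced simplicial complexes}, arXiv:1802.03129.

\bibitem[HN11]{HN11}
H.~Hatami and S.~Norine, \emph{Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. \textbf{24} (2011), 547--565.

\bibitem[Kar06]{Ka06}
K.~Karu, \emph{The $cd$-index of fans and posets}, Compos. Math. \textbf{142} (2006), 701--718.

\bibitem[MT09]{MT09}
S.~Murai and N.~Terai, \emph{$h$-vectors of simplicial complexes with Serre's conditions}, Math. Res. Lett. \textbf{16} (2009), 1015--1028.

\bibitem[Ott12]{Ot12}
M.~Otto, \emph{Highly acyclic groups, hypergraph covers, and the guarded fragment}, J. ACM \textbf{59} (2012), Article 5.

\bibitem[SF17]{SF17}
S.~A. Seyed Fakhari, \emph{On the $h$-vector of $(S_r)$ simplicial complexes}, arXiv:1703.08672.

\bibitem[Sta79]{St79}
R.~P. Stanley, \emph{Balanced Cohen--Macaulay complexes}, Trans. Amer. Math. Soc. \textbf{249} (1979), 139--157.

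\bibitem[Sta94]{St94}
R.~P. Stanley, \emph{Flag $f$-vectors and the $cd$-index}, Math. Z. \textbf{216} (1994), 483--499.

\bibitem[Ter07]{Te07}
N.~Terai, \emph{Alexander duality in Stanley--Reisner rings}, Affine algebraic geometry, Osaka Univ. Press, Osaka, 2007, pp.~449--462.

\bibitem[Tit81]{Ti81}
J.~Tits, \emph{A local approach to buildings}, The geometric vein, Springer, New York, 1981, pp.~519--547.

\bibitem[Whi22]{Wh22}
J.~A. White, \emph{On equivariant flag $f$-vectors for balanced relative simplicial complexes}, arXiv:2210.01102.

\end{thebibliography}

\end{document}
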